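\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\link}{\mathrm{link}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CZ}{{\rm CZ}}
\newcommand{\jtil}{\widetilde{J}}
\newcommand{\vtil}{\widetilde{v}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Links of Hopf orbits bound global surfaces of section]{A short proof that links of Hopf orbits bound global surfaces of section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniewicz, Salom\~ao and Siefring showed that, for a dynamically convex Reeb flow on the three-sphere, every link of unknotted periodic orbits with self-linking number $-1$ bounds a global surface of section. We give a short proof that uses no previous existence theorem for such surfaces. Stretching the neck of Gromov's foliation of $S^2\times S^2$ yields a linking inequality for periodic orbits, and the rest is closing and averaging.
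\end{abstract}

\maketitle

\section{Introduction and main results}

Consider on $\C^2$, with coordinates $z_j=x_j+iy_j$ for $j=0,1$, the form $\alpha_0=\frac12\sum_j(x_jdy_j-y_jdx_j)$. Its restriction $\lambda_0$ to the unit sphere is a contact form whose Reeb orbits are the Hopf fibres. The fibre
\[
\gamma_0=S^3\cap\{z_0=0\}
\]
bounds a global surface of section for a simple reason: $\arg z_0$ increases along all other trajectories. We will show that, on average, the same happens for dynamically convex Reeb flows.

Following Hofer, Wysocki and Zehnder (HWZ)~\cite{convex}, a contact form on $S^3$ is \emph{dynamically convex} if no periodic Reeb orbit has Conley-Zehnder index less than~$3$ in a global frame. A \emph{Hopf orbit} is an unknotted periodic orbit with self-linking number~$-1$. A \emph{global surface of section} is a compact connected embedded surface, bounded by periodic orbits, whose interior is transverse to the flow and meets every other trajectory in the future and in the past. Our goal is a new proof of the following result of Hryniewicz, Salom\~ao and Siefring.

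\begin{theorem}[{\cite[Theorem~1.1]{HSS}}]\label{main}
For a dynamically convex contact form on $S^3$, possibly degenerate, every non-empty finite union $L$ of Hopf orbits is the boundary of a global surface of section.
\end{theorem}

The proof in~\cite{HSS} starts from Hryniewicz's theorem~\cite{jsg} that each Hopf orbit bounds a disk-like global surface of section, and combines the disks by means of the criterion in~\cite{SFS}. Colin, Dehornoy and Rechtman observed that one can instead resolve the intersections of the disks; see~\cite[Section~1]{HSS} and~\cite{CDR}. Either way, nearly all the work lies in~\cite{fast,jsg}. There one follows a family of Bishop disks until it produces a plane, develops a weighted Fredholm theory and a compactness theory for a moduli space of planes, shows that these planes form an open book, and passes to the limit at degenerate contact forms. Recently Hryniewicz and Salom\~ao~\cite{HS} extended Theorem~\ref{main} to arbitrary links of periodic orbits. Their argument also starts from an open book with disk-like pages, and adds sutured embedded contact homology and link Floer homology.

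The proof below does not use these results. It needs no Bishop disks, no moduli space of planes, and no holomorphic curves for degenerate forms. Holomorphic curves serve only to prove the next statement. For dynamically convex forms its conclusion is a consequence of~\cite{jsg}, but we argue in the opposite direction.

\begin{theorem}\label{linking}
Let $f:S^3\to(0,+\infty)$ be smooth and let $A>\pi\max f$. Suppose that $\gamma_0$ is a periodic Reeb orbit of $f\lambda_0$, and that all periodic orbits with period at most $A$ have Conley-Zehnder index $\geq3$. Then $\link(\delta,\gamma_0)\geq1$ for every periodic orbit $\delta$ geometrically distinct from $\gamma_0$.
\end{theorem}

Here is the idea. Place the star-shaped domain defined by $f$ inside $S^2\times S^2$, and stretch the neck along its boundary while keeping the sphere $C=\{z_0=0\}$ holomorphic. Then $C$ is a leaf of Gromov's foliation. By the index assumption, the leaves that go deep into the neck can accumulate at only countably many points of the leaf space. Since $S^3$ is connected, they accumulate at only one, which must be~$C$. So the leaves through a point of $\delta$ break at $\gamma_0$, and a winding count shows that the piece which breaks off is a plane transverse to the flow. This plane spans $\gamma_0$ and meets $\delta$, which proves Theorem~\ref{linking}.

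Theorem~\ref{linking} asks nothing of long orbits. It therefore still applies after a $C^1$-small change of the contact form that closes up a non-periodic trajectory. It follows that $\arg z_0$ increases on average along all trajectories. The surface in Theorem~\ref{main} is a level set of the time average of a sum of such angles, one for each component of~$L$.

\begin{remark}
Several ingredients are borrowed. HWZ~\cite{fols} produced finite-energy planes by stretching holomorphic spheres along a star-shaped hypersurface. Cylinders over prescribed orbits are kept holomorphic in, for instance,~\cite{HMS}. The winding count that excludes negative punctures comes from~\cite{props2,fast} and is also used in~\cite[Section~4]{HSS}. Blowing up and averaging go back to Schwartzman~\cite{schwartzman} and Fried~\cite{fried}. Closing trajectories in one flow box, in order to pass from periodic orbits to sections, appears in~\cite{HS}, and is combined with averaging in~\cite[Section~8]{HLW}. Thus no novelty is claimed for the method of Section~\ref{sec_main}. What we believe to be new is the direct proof of Theorem~\ref{linking}, in particular the connectedness argument of Lemma~\ref{lemma_shrink}. The second theorem of~\cite{HSS}, on orbits that bound fast planes, is not discussed here.
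\end{remark}

\section{Preliminaries}

This section fixes notation and states the standard results that we quote. Let $\lambda=f\lambda_0$ with $f>0$. We write $\xi=\ker\lambda$, and denote the Reeb vector field by $X$ and its flow by $\phi^t$. The sphere is oriented by $\lambda\wedge d\lambda$ and orbits are oriented by the flow.

\subsection{Periodic orbits and Conley-Zehnder indices}\label{ssec_orbits}

When we speak of periods and indices, orbits may be multiply covered. In linking numbers they are taken as knots. The section $Z=(-\bar z_1,\bar z_0)$ trivialises $\xi$, and indices and winding numbers refer to this trivialisation. Along $\gamma_0$ we have $\xi=\C\times\{0\}$ and $Z=(-\bar z_1,0)$. Hence
\begin{equation}\label{frame}
\text{the constant section $(1,0)$ of $\xi|_{\gamma_0}$ has winding number $1$.}
\end{equation}
Put $\Theta=\frac1{2\pi}\arg z_0:S^3\setminus\gamma_0\to\R/\Z$, so that $\link(\delta,\gamma_0)=\int_\delta d\Theta$ for loops $\delta$ in $S^3\setminus\gamma_0$. The following facts can be found in~\cite{props2,convex}.
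\begin{itemize}
\item[(a)] The index $\CZ$ is lower semicontinuous. So, by the Arzel\`a-Ascoli theorem, the condition that all orbits of period $\leq A$ have $\CZ\geq3$ is $C^\infty$-open in $f$.
\item[(b)] If $\CZ(P)\geq3$, then the linearised flow along $P$ has rotation number greater than $1$, in turns per period. Moreover, eigenvectors of the asymptotic operator of $P$ with positive eigenvalue have winding number at least $2$.
\item[(c)] The form $f\lambda_0$ is nondegenerate for a $C^\infty$-dense set of functions $f$.
\end{itemize}

A dynamically convex form on $S^3$ defines a tight contact structure~\cite{char2}. By Eliashberg's theorems, such a structure is standard~\cite{eli92}, and two transverse unknots in it with equal self-linking numbers are transversely isotopic~\cite{eli93}. Transverse isotopies extend to contact isotopies~\cite[Section~2.6]{geiges}. Therefore:
\begin{itemize}
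\item[(d)] If $\gamma$ is a Hopf orbit of a dynamically convex form on $S^3$, then some diffeomorphism takes the form to $f\lambda_0$, with $f>0$, and takes $\gamma$ to $\gamma_0$.
\end{itemize}

\subsection{Pseudo-holomorphic curves in symplectisations}

In this subsection and the next, $\lambda$ is nondegenerate. Let $a$ be the first coordinate on $\R\times S^3$. Fix an $\R$-invariant almost complex structure $\jtil$ that sends $\partial_a$ to $X$ and restricts to a $d\lambda$-compatible complex structure on $\xi$. All curves have finite energy. By the maximum principle, a non-constant curve in $\R\times S^3$ has a positive puncture.

\begin{theorem}[HWZ~\cite{props1,props2}, see also~\cite{siefring}]\label{thm_wind}
Let $\vtil=(b,v)$ be a connected $\jtil$-holomorphic curve of genus zero, with one positive and $k$ negative punctures, that is not contained in the cylinder over a periodic orbit. In cylindrical coordinates $(s,t)$ at each puncture, the normal displacement of $v$ from its asymptotic orbit has the form $e^{\nu s}(e(t)+o(1))$. Here $e$ is a nowhere vanishing eigenvector of the asymptotic operator, whose eigenvalue $\nu$ is negative at the positive puncture and positive at the negative ones. Let $w_0$ and $w_1,\dots,w_k$ be the respective winding numbers of these eigenvectors. Then
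\[
w_0-\sum_{j=1}^k w_j+k-1\geq0 .
\]
If equality holds, then $v$ is an immersion positively transverse to $X$.
\end{theorem}

\subsection{Stretching the neck}\label{ssec_neck}

Let $A>\pi\max f$, and let $(W,\omega)$ be the product of two spheres of area $A$. Identify $S^2\setminus\{\infty\}$ symplectically with $D=\{z\in\C:\pi|z|^2<A\}$. Identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by $(a,x)\mapsto(e^af(x))^{1/2}x$, so that $\alpha_0=e^a\lambda$. The star-shaped domain $K=\{a\leq0\}\cup\{0\}$ lies in $D\times D\subset W$, and so does $\{a\leq2\epsilon\}$ for some $\epsilon>0$.

Let $J_\infty$ be an $\omega$-compatible almost complex structure on $W\setminus\{0\}$ that equals $\jtil$ on $\{a\leq\epsilon\}$. Let $J_K$ be an $\omega$-compatible one on $K$ that equals $\jtil$ near $\partial K$. Define $J_n$ to be the rescaled copy of $J_K$ on $e^{-n/2}K$, and $J_\infty$ elsewhere. Then $J_n$ is $\omega$-compatible and has the cylindrical neck $[-n,0]\times S^3$. A \emph{leaf} of $J_n$ is a $J_n$-holomorphic sphere in the class $[\{0\}\times S^2]$.

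\begin{theorem}[Gromov~\cite{gromov}, see~{\cite[Section~9.4]{MS}}]\label{thm_gromov}
The leaves of $J_n$ are embedded, and they are the fibres of a smooth fibration of $W$.
\end{theorem}

\begin{theorem}[SFT compactness~\cite{BEHWZ,CM}]\label{thm_sft}
Let $C_n$ be a leaf of $J_n$ with a marked point $(-n/2,x_n)$, where $x_n\to x$ in $S^3$. A subsequence converges to a connected stable holomorphic building of genus zero. It has a top level in $(W\setminus\{0\},J_\infty)$, middle levels in $(\R\times S^3,\jtil)$, and a possibly empty bottom level in the completion of $K$. The negative punctures of each level match the positive punctures of the next, at orbits of period $\leq A$. The marked point lies in a middle level and projects to $x$. The top level has $\omega$-area $\leq A$, and has the same intersection numbers as $C_n$ with closed surfaces in $W\setminus\{0\}$. Away from the nodes the convergence is in $C^\infty_{\rm loc}$, after translations in the case of the middle levels.
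\end{theorem}

A level with only one non-constant component has no nodes. Indeed, in genus zero a tree of constant components would be attached to it at a single node, and one marked point cannot make such a tree stable.

\begin{theorem}[Transversality~\cite{dragnev}, {\cite[Lecture~7]{wendl}}]\label{thm_generic}
Let $U\subset\{\epsilon<a<2\epsilon\}$ be open. After a generic perturbation of $J_\infty$ within $U$, every connected $J_\infty$-holomorphic curve $u$ with an injective point in $U$ is Fredholm regular. In particular, only countably many such curves have $\ind(u)\leq0$. If $u$ has genus zero and $k$ negative punctures at orbits $P_1,\dots,P_k$, then
\[
\ind(u)=k-2+2c_1(u)-\sum_{j=1}^k\CZ(P_j),
\]
where $c_1(u)$ is the first Chern number relative to the frame $(\partial_a,Z)$ on the ends.
\end{theorem}

\subsection{Blowing up periodic orbits}

Let $L$ be a link of periodic orbits. Replacing each point of $L$ by its circle of normal rays gives a compact manifold $M_L$ with interior $S^3\setminus L$; see~\cite{fried,SFS}. We call these circles \emph{meridians} and orient them by $d\lambda$. Tubular coordinates $(t,re^{i\theta})$ around a component of $L$ give smooth coordinates $(t,r,\theta)$, $r\geq0$, on $M_L$. The flow extends smoothly to $M_L$ and acts on the boundary through its linearisation. In particular, it maps meridians to meridians preserving their orientations. The function $\Theta$ extends smoothly to $M_{\gamma_0}$, where it maps each meridian to $\R/\Z$ by an orientation preserving diffeomorphism.

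\section{Proof of Theorem~\ref{main}}\label{sec_main}

In this section we assume Theorem~\ref{linking}, which is proved in Section~\ref{sec_linking}.

\begin{proposition}\label{prop_average}
Let $\lambda=f\lambda_0$ be dynamically convex with $\gamma_0$ as a periodic orbit, and set $g=d\Theta(X):M_{\gamma_0}\to\R$. Then $\int_0^Tg\circ\phi^t\,dt>0$ everywhere on $M_{\gamma_0}$, for all sufficiently large $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{prop_average}]
Let $\gamma_1,\dots,\gamma_N$ be the components of $L$. For each $i$, pull $\Theta$ back by a diffeomorphism as in~(d) taking $\gamma_i$ to $\gamma_0$. This gives a smooth map $\Theta_i:M_L\to\R/\Z$. It has positive derivative and degree one on the meridians of $\gamma_i$, and it is constant on each of the other meridians. The closed form
\[
\eta=\frac1T\int_0^T(\phi^t)^*(d\Theta_1+\dots+d\Theta_N)\,dt
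\]
is cohomologous to $\sum_id\Theta_i$, so $\eta=d\Pi$ for a smooth map $\Pi:M_L\to\R/\Z$. For large~$T$, Proposition~\ref{prop_average} and compactness give $\eta(X)\geq c$ for some $c>0$. Since the flow preserves the family of oriented meridians, $\eta$ is positive along each meridian and has integral one there.

Thus $\Pi$ is a fibration transverse to the flow. Its fibres are connected because it has degree one on a meridian. Near each boundary torus, $\Pi^{-1}(0)$ is a smooth graph $\theta=\theta(t,r)$, and $(t,r)\mapsto(t,re^{i\theta(t,r)})$ is a smooth embedding up to $r=0$. Hence $\Pi^{-1}(0)$ projects to a compact connected embedded surface in $S^3$ with boundary $L$. Its interior is transverse to $X$, and every trajectory in $S^3\setminus L$ meets it during each closed time interval of length $1/c$.
\end{proof}

\begin{remark}
The fibres of $\Pi$ are the pages of an open book. When $N=1$ they are fibres of the exterior of an unknot, hence disks. So the disk-like sections of~\cite{jsg} are recovered along the way.
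\end{remark}

It remains to prove Proposition~\ref{prop_average}. We keep its assumptions and first deal with non-periodic trajectories.

\begin{lemma}\label{lemma_closing}
Every non-periodic point $x\in S^3$ has a compact neighbourhood $V\subset S^3\setminus\gamma_0$ with the following property. If $y\in V$ is non-periodic, $t\geq1$ and $\phi^t(y)\in V$, then $\int_0^tg(\phi^s(y))\,ds\geq\frac12$.
\end{lemma}

\begin{proof}
Otherwise there are non-periodic points $y_k\to x$ and times $t_k\geq1$ such that $y_k'=\phi^{t_k}(y_k)\to x$ and the corresponding integrals are less than $\frac12$. We will turn these trajectories into periodic orbits that violate Theorem~\ref{linking}.

Take a flow box disjoint from $\gamma_0$, with coordinates in which $X$ is the constant vector $e_3$. For small $\tau\in(0,1)$ its interior contains the arc $I=\phi^{[-\tau,0]}(x)$. Let $\beta:[-\tau,0]\to[0,1]$ be smooth, equal to $0$ near $-\tau$ and to $1$ near $0$. Follow the trajectory of $y_k$ up to time $t_k-\tau$, and then return to $y_k$ along the arc
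\[
I_k:\quad s\mapsto y_k'+se_3+\beta(s)(y_k-y_k'),\qquad s\in[-\tau,0].
\]
This is a smooth loop $\delta_k$. The trajectory of $y_k$ is injective, so an arbitrarily small perturbation in the interior of $I_k$ makes $\delta_k$ embedded. We have $\dot\delta_k=X$ outside $I_k$, $\max|\dot\delta_k-X|\to0$, and $I_k\to I$. Also $\int_{\delta_k}d\Theta<\frac12+o(1)$, and this integral is an integer. Hence for large $k$
\begin{equation}\label{nonpositive}
\link(\delta_k,\gamma_0)\leq0 .
\end{equation}

Along $\delta_k$ put $v_k=\dot\delta_k/\lambda(\dot\delta_k)$ and $\sigma_k=-d\lambda(v_k,\cdot)$. The covector $\sigma_k$ annihilates $v_k$, vanishes outside $I_k$, and tends to zero uniformly. Fix a cut-off function $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and supported in $[0,1)$. For vectors $w$ normal to $\delta_k$ define
\[
h_k(\exp w)=1+\chi(|w|/\epsilon_k)\,\sigma_k(w),
\]
and set $h_k=1$ outside the tube of radius $\epsilon_k$. For fixed $k$ and $\epsilon_k\to0$, we have $h_k\to1$ uniformly and $\max|dh_k|\leq(1+\max|\chi'|)\max|\sigma_k|+o(1)$. So we can choose the $\epsilon_k$ such that $h_k\to1$ in $C^1$ and the sets $\supp(h_k-1)$ accumulate only on $I$. Along $\delta_k$ we have $h_k=1$ and $dh_k=\sigma_k$, so that
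\[
i_{v_k}d(\lambda/h_k)=i_{v_k}d\lambda+\sigma_k=0 .
\]
Thus both $\delta_k$ and $\gamma_0$ are periodic orbits of the Reeb vector field $X_k$ of $\lambda/h_k$, and $X_k\to X$ in $C^0$.

Fix $A>\pi\max f$. We claim that for large $k$ no periodic orbit of $X_k$ with period $\leq A$ meets $\supp(h_k-1)$. If not, a subsequence of such orbits passes through points converging to some $p\in I$. Their periods are bounded away from zero, because the third component of $X_k$ is positive in the flow box. By Gronwall's inequality, $\phi^T(p)=p$ for some $T\in(0,A]$. This is impossible since $x$ is not periodic.

Consequently all periodic orbits of $X_k$ with period $\leq A$ are orbits of $X$, with the same index. Moreover $\pi\max(f/h_k)<A$ for large $k$. Theorem~\ref{linking} applies to $\lambda/h_k$ and contradicts~\eqref{nonpositive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_average}]
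If the statement fails, there are arbitrarily long pieces of trajectory on which the mean of $g$ is $\leq0$. A weak limit of their normalised time measures is an invariant probability measure $\mu$ on $M_{\gamma_0}$ with $\int g\,d\mu\leq0$. Passing to an ergodic component, we may take $\mu$ ergodic. By Birkhoff's theorem there is a point $x\in\supp\mu$ whose forward trajectory equidistributes with respect to $\mu$. We get a contradiction by showing that the time average of $g$ along this trajectory is positive.

If $x\in\partial M_{\gamma_0}$, then by~\eqref{frame} the average is $(\rho-1)/T_0$, where $\rho$ and $T_0$ are the rotation number and the prime period of $\gamma_0$. This is positive by~(b).

If $x$ lies on a periodic orbit $\delta\neq\gamma_0$, the average is $\link(\delta,\gamma_0)$ divided by the prime period of $\delta$. This is positive by Theorem~\ref{linking}.

Otherwise take $V$ from Lemma~\ref{lemma_closing}. The trajectory of $x$ spends a fraction of time in $V$ with lower limit $\kappa>0$. Let $t_0=0$, and let $t_{j+1}$ be the first time $t\geq t_j+1$ with $\phi^t(x)\in V$. The time spent in $V$ before $t_j$ is at most $j$, so $\liminf j/t_j\geq\kappa$. The lemma gives $\int_0^{t_j}g(\phi^t(x))\,dt\geq j/2$. Hence the average is at least $\kappa/2$.
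\end{proof}

\section{Proof of Theorem~\ref{linking}}\label{sec_linking}

Fix the orbit $\delta$. We may assume that $\lambda=f\lambda_0$ is nondegenerate. Indeed, a small change of $f$ that keeps its $1$-jet along $\gamma_0\cup\delta$ makes these two prime orbits nondegenerate. They then persist under a further small perturbation as in~(c), and a contactomorphism close to the identity takes the continuation of $\gamma_0$ back to $\gamma_0$. The linking number does not change, and the hypotheses are preserved by~(a).

We work in the setting of Subsection~\ref{ssec_neck}. Consider the symplectic spheres
\[
C=\{0\}\times S^2,\qquad F=\{\infty\}\times S^2,\qquad S=S^2\times\{\infty\},
\]
and let $c$ be the point $C\cap S$. In the region $\{a\leq\epsilon\}$ the sphere $C$ coincides with the cylinder over $\gamma_0$, which is $\jtil$-holomorphic. We can therefore choose $J_\infty$ and $J_K$ so that $C$, $F$ and $S$ are $J_n$-holomorphic for every $n$: take the product structure near $F\cup S$, and use that the compatible complex structures preserving a given symplectic plane form a contractible space. Then perturb $J_\infty$ as in Theorem~\ref{thm_generic}, with
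\[
U=\{\epsilon<a<2\epsilon\}\setminus C .
\]
The three spheres remain holomorphic.

Both $C$ and $F$ are leaves of $J_n$. By positivity of intersections, every leaf meets $S$ in exactly one point. So Theorem~\ref{thm_gromov} gives a continuous map $p_n:W\to S$, sending a point to the intersection of its leaf with $S$.

\begin{lemma}\label{lemma_top}
There is a countable set $E\subset S$ with the following property. For every convergent sequence of leaves $C_n$ as in Theorem~\ref{thm_sft}, the top level of the limit is a single curve $u$, with $u\cdot S=1$. It meets $S$ at the point $\lim p_n(C_n)$, and this point belongs to $E$.
\end{lemma}

\begin{proof}
The building is connected and has a middle level, so some top component has a puncture. That component has positive area, and the total area is at most $A$. Hence no top component covers $S$ or $F$. The top level has intersection number $1$ with $S$ and $0$ with $F$. By positivity of intersections, one non-constant component $u$ meets $S$ once and misses $F$, and any other non-constant component misses $S\cup F$. But outside $S\cup F$ we have $\omega=d(e^a\lambda)$, so a component lying there has zero area by Stokes' theorem. Thus the top level is just $u$, without nodes, and the points $C_n\cap S$ converge to its intersection with $S$.

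Since $u\cdot S=1$, the curve $u$ is simple. It has genus zero and $k\geq1$ negative punctures, at orbits of period $\leq A$. Sending the punctures to $0$ turns $u$ into a continuous sphere in the class $[C]$. As $H^1(S^3;\Z)=0$, the trivialisation of the determinant bundle given by $(\partial_a,Z)$ extends over $K$, and so $c_1(u)=\langle c_1(W),[C]\rangle=2$. Therefore
\[
\ind(u)\leq k-2+4-3k=2-2k\leq0 .
\]
The curve $u$ crosses the shell $\{\epsilon<a<2\epsilon\}$. Hence either it lies in $C$, or it has an injective point in $U$. By Theorem~\ref{thm_generic}, the second case allows only countably many curves. Let $E$ consist of $c$ and the intersection points of these curves with $S$.
\end{proof}

\begin{lemma}\label{lemma_shrink}
The sets $Q_n=p_n(\{-n/2\}\times S^3)$ shrink to the point $c$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Each $Q_n$ is connected, and it contains $c$ because $\{-n/2\}\times\gamma_0\subset C$. If the lemma fails, there is $r_0>0$ such that infinitely many $Q_n$ contain points at every distance $r\in[0,r_0]$ from $c$. Since $E$ is countable, we can choose such an $r$ for which no point of $E$ is at distance $r$ from $c$. Pick $x_n\in S^3$ with $p_n(-n/2,x_n)$ at distance $r$ from $c$. A subsequence of the leaves through the points $(-n/2,x_n)$ converges by Theorem~\ref{thm_sft}. Lemma~\ref{lemma_top} then gives a point of $E$ at distance $r$ from $c$, a contradiction.
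\end{proof}

\begin{lemma}\label{lemma_plane}
For every $x\in S^3\setminus\gamma_0$ there is a $\jtil$-holomorphic plane $\vtil=(b,v)$, asymptotic to the simply covered orbit $\gamma_0$, such that $v$ is an immersion positively transverse to $X$ and $x\in v(\C)$.
\end{lemma}

\begin{proof}
Let $C_n$ be the leaf through $(-n/2,x)$, and pass to a limit building. The leaf $C_n$ is different from the leaves $C$ and $F$, hence disjoint from them. By Lemmas~\ref{lemma_top} and~\ref{lemma_shrink}, the top curve $u$ meets $C$ at $c$. An isolated intersection would persist for $C_n$, so $u$ lies in $C$. Since $u\cdot S=1$, it parametrises $C\setminus\{0\}$ with degree one. Thus $u$ has exactly one puncture, at the simply covered orbit $\gamma_0$.

A middle level with only one positive puncture consists of a single curve. Go down through the middle levels, skipping trivial cylinders over $\gamma_0$. The marked point projects to $x\notin\gamma_0$, so we reach a first level $\vtil=(b,v)$ that is not such a cylinder. It has genus zero, one positive puncture at the simply covered orbit $\gamma_0$, and $k\geq0$ negative punctures. It is not contained in $\R\times\gamma_0$, since it would then cover this cylinder with degree one. So Theorem~\ref{thm_wind} applies.

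We compute $w_0$. The set $C_n\setminus S$ is simply connected and lies in $(D\setminus\{0\})\times D$. Hence $z_0$ has degree zero along each loop in it. For fixed large $s$, the loop $v(s,\cdot)$ at the positive puncture misses $\gamma_0$ and is a uniform limit of projections to $S^3$ of such loops. So $z_0$ has degree zero along $v(s,\cdot)$ as well. This says that the asymptotic eigenvector does not wind relative to the constant section $(1,0)$, and~\eqref{frame} gives $w_0=1$.

The orbits at the negative punctures have period $\leq A$, so $w_1,\dots,w_k\geq2$ by~(b). Therefore
\[
0\leq w_0-\sum_{j=1}^kw_j+k-1\leq-k .
\]
It follows that $k=0$ and that equality holds. Thus $\vtil$ is a plane, and $v$ is an immersion positively transverse to $X$. The building has no level below $\vtil$, and the middle levels above it project to $\gamma_0$. So the marked point lies on $\vtil$, and $x\in v(\C)$.
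\end{proof}

Finally, apply Lemma~\ref{lemma_plane} to a point $x\in\delta$. The map $v$ extends to a disk whose oriented boundary is $\gamma_0$. The orbit $\delta$ meets this disk at least once, and all intersections are transverse and positive. Hence $\link(\delta,\gamma_0)\geq1$. This proves Theorem~\ref{linking}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. 3 (2005), 589--654.

\bibitem{CDR} V. Colin, P. Dehornoy and A. Rechtman, \emph{On the existence of supporting broken book decompositions for contact forms in dimension 3}, Invent. Math. 231 (2023), 1489--1539.

\bibitem{dragnev} D. Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004), 726--763.

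\bibitem{eli92} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{eli93} Y. Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds}, in: Topological methods in modern mathematics, Publish or Perish, 1993, 171--193.

\bibitem{fried} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem{geiges} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{props1} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem{props2} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. 5 (1995), 270--328.

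\bibitem{convex} H. Hofer, K. Wysocki and E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998), 197--289.

\bibitem{char2} H. Hofer, K. Wysocki and E. Zehnder, \emph{A characterization of the tight 3-sphere II}, Comm. Pure Appl. Math. 52 (1999), 1139--1177.

\bibitem{fols} H. Hofer, K. Wysocki and E. Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003), 125--255.

\bibitem{fast} U. Hryniewicz, \emph{Fast finite-energy planes in symplectizations and applications}, Trans. Amer. Math. Soc. 364 (2012), 1859--1931.

\bibitem{jsg} U. Hryniewicz, \emph{Systems of global surfaces of section for dynamically convex Reeb flows on the 3-sphere}, J. Symplectic Geom. 12 (2014), 791--862.

\bibitem{SFS} U. Hryniewicz, \emph{A note on Schwartzman-Fried-Sullivan theory, with an application}, J. Fixed Point Theory Appl. 22 (2020); arXiv:1904.12416.

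\bibitem{HMS} U. Hryniewicz, A. Momin and P. A. S. Salom\~ao, \emph{A Poincar\'e-Birkhoff theorem for tight Reeb flows on $S^3$}, Invent. Math. 199 (2015), 333--422.

\bibitem{HS} U. Hryniewicz and P. A. S. Salom\~ao, \emph{Right-handedness on strictly convex energy levels and a conjecture of Ghys}, arXiv:2612.41346.

\bibitem{HSS} U. Hryniewicz, P. A. S. Salom\~ao and R. Siefring, \emph{Global surfaces of section with positive genus for dynamically convex Reeb flows}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2012.12055.

\bibitem{HLW} X. Hu, J. Li and L. Wu, \emph{Classification and optimal growth of closed characteristics on star-shaped hypersurfaces in $\R^4$}, arXiv:2612.48586.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{schwartzman} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

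\bibitem{siefring} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

\bibitem{wendl} C. Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.

\end{thebibliography}

\end{document}
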